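\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newtheorem{defi}{Definition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{ex}[defi]{Example}

\def\Ex{\mathbb{E}}
\def\N{\mathcal{N}}
\def\eps{\varepsilon}

\title{Complete Symmetry Breakers for Graphs\\ Have Superpolynomial Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\begin{document}
\maketitle

\begin{abstract}
  A symmetry breaker for graphs is complete if it accepts exactly one graph
  from every isomorphism class. It has been open whether this can be done by
  a formula in conjunctive normal form of polynomial size. Known lower bounds
  either prescribe the representatives or depend on complexity assumptions.
  We prove unconditionally that no such formula exists, whichever
  representatives are chosen, and even if $n^{1+o(1)}$ auxiliary variables are
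  allowed for graphs on $n$ vertices. The same holds for the row and column
  symmetries of square matrices and for uniform hypergraphs.
\end{abstract}

\section{Introduction}\label{sec:intro}

A search for a graph with a given property should consider every graph once.
A SAT solver, which sees only the adjacency matrix, meets the same graph up to
$n!$ times. The usual remedy is to add a symmetry breaker, a formula in
conjunctive normal form (CNF) that accepts at least one graph from every
isomorphism class. Ideally the breaker is complete, so that it accepts exactly
one. The same issue arises for matrices whose rows and columns can be
permuted~\cite{flener}.

Symmetry breakers go back to Crawford et al.~\cite{crawford}, who select the
lexicographic leader of each orbit. Finding this leader is
NP-hard~\cite{babailuks,crawford}, and for certain groups the natural formula
remains exponentially large after pruning~\cite{luksroy}. These results say
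nothing about other choices of representatives. For small graphs, complete
breakers have been computed by Itzhakov and Codish~\cite{itzhakov} and by
Heule~\cite{heule}, who calls them perfect isolators. For larger graphs, one
works with incomplete breakers~\cite{cjs}. Whether complete breakers of
polynomial size exist has remained open. The closest result is due to Anders,
Brenner and Rattan~\cite{abr}. They show that if complete breakers for matrices
or graphs can be generated in polynomial time, then graph isomorphism is in
coNP. As they point out, this conclusion is not implausible. They also observe
that Babai's canonical form~\cite{babai} gives complete breakers in the form of
circuits of quasipolynomial size.

We prove an unconditional lower bound. For every $c$ there is a $\delta>0$ such
that, for large~$n$, no CNF with $n^c$ clauses and $n^{1+\delta}$ auxiliary
variables is a complete symmetry breaker for graphs on $n$ vertices or for
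$n\times n$ matrices (Thm.~\ref{thm:main}). In particular, there are no perfect
isolators of polynomial size over the edge variables. Unlike~\cite{abr}, we
have to limit the number of auxiliary variables. Without any limit, a
superpolynomial lower bound would imply
$\mathrm{NP}\not\subseteq\mathrm{P/poly}$, because lexicographic leaders can be
recognized in coNP.

Our argument resembles an idea of Kauers and Seidl~\cite{ks}. In their theory of
symmetries of quantified Boolean formulas, a symmetry need not be applied to a
solution as a whole: a part of a symmetric image can be grafted onto the
original. They use this to show that their breaker keeps at least one solution
per orbit. We use grafting to show that a small breaker keeps more than one. We
find the small part of an accepted random graph that is responsible for its
acceptance, and graft it onto a relabeled image of another such part. The
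result is a graph that is accepted under two labelings.

Several tools are borrowed from elsewhere. Placing two certificates on the same
vertex set is the main method for lower bounds on the query complexity of graph
properties~\cite{hajnal,fkw}, and removing overlaps by exchanging vertices goes
back to Sauer and Spencer~\cite{sauer}. Random graphs of density $n^{-\alpha}$
play a similar role in Rossman's lower bound for clique~\cite{rossman}. We also
use random restrictions~\cite{hastad}, covers of small weight as in the theory
of thresholds~\cite{parkpham}, and high moments for upper tails~\cite{jor}.
Apart from standard inequalities~\cite{alon,cover} and an inequality of
Marton~\cite{marton}, the proofs are self-contained.

\section{Groups and Symmetry Breakers}\label{sec:groups}

Let $\Omega$ be a finite set of variables and let $G$ be a group of
permutations of~$\Omega$. We identify an assignment with the set of its true
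variables, so $G$ acts on assignments. A CNF $\psi$ may contain further
variables, called \emph{auxiliary}. It \emph{accepts} an assignment to $\Omega$
if this assignment can be extended to one that satisfies~$\psi$.
\begin{defi}
  A CNF is a \emph{symmetry breaker} for $G$ if it accepts at least one
  assignment in every orbit. It is \emph{complete} if it accepts exactly one.
\end{defi}
Let $V=\{1,\dots,n\}$ and let $E$ be the set of all unordered pairs of distinct
vertices. A graph is a set $x\subseteq E$. For $A\subseteq V$, we write $E(A)$
for the set of pairs with at least one endpoint in~$A$. The following notion
lets us treat several groups at once.
\begin{defi}
  The group $G$ is \emph{$n$-graphic} if it contains a copy of $S_n$ and there
  are disjoint nonempty sets $\Omega_e\subseteq\Omega$ $(e\in E)$ with
  $\sigma(\Omega_e)=\Omega_{\sigma(e)}$ for all $\sigma\in S_n$.
\end{defi}
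\begin{ex}\label{ex:groups}
  The group $S_n$ acting on $E$ is $n$-graphic with $\Omega_e=\{e\}$. The group
  $S_n\times S_n$ of row and column permutations of a matrix is $n$-graphic:
  take the diagonal copy of $S_n$ and $\Omega_{\{v,v'\}}=\{(v,v'),(v',v)\}$.
  For $d\geq2$, the group $S_{n+d-2}$ acting on $d$-element sets is $n$-graphic
  with $\Omega_e=\{e\cup\{n+1,\dots,n+d-2\}\}$.
\end{ex}
Let $\psi$ be a symmetry breaker for an $n$-graphic group~$G$. For a graph~$x$,
put $\hat x=\bigcup_{e\in x}\Omega_e$. For $g\in G$ and an assignment $y$ to
the auxiliary variables, we obtain a CNF $F_{g,y}$ over $E$ from $\psi$ by
substituting~$y$, replacing the variables in $g(\Omega_e)$ by~$e$, and setting
all other variables to false. Then $x$ satisfies $F_{g,y}$ if and only if
$g(\hat x)$ together with $y$ satisfies~$\psi$. Hence every graph satisfies
some~$F_{g,y}$. Renaming the vertices by $\sigma\in S_n$ turns $F_{g,y}$ into
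$F_{g\sigma^{-1},y}$.

We discard tautological clauses. For a clause $C$ over~$E$, let $C^+$ and $C^-$
be the sets of variables occurring positively and negatively. The graph $x$
satisfies $C$ if and only if $T_C=(C^+\cap x)\cup(C^-\setminus x)$ is nonempty.

Throughout, $c$ is a fixed positive integer, and we use the constants
\begin{gather*}
  \eps=10^{-4},\qquad k=1000c,\qquad J=50k^4,\qquad \alpha=\frac{\eps}{J+6},\\
  K=\Bigl\lceil\frac{c+2}{\alpha}\Bigr\rceil,\qquad \beta=\frac{\alpha}{2K},\qquad
  h=J+\Bigl\lceil\frac{c+k+4}{\beta}\Bigr\rceil.
\end{gather*}
We assume that $n$ is large, take $\log$ to base~$2$, and omit roundings that
do not matter. We put
\[
  q=n^{-\alpha},\quad \bar q=n^{2\beta}q,\quad z=n^{-\beta}/q,\quad
  w=q^{-1}\log^2n,\quad \Delta=n^{1+\alpha},\quad \Delta'=\Delta\log^2n.
\]
The random graph $G(n,q)$ contains every pair independently with
probability~$q$.

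\section{Certificates}\label{sec:cert}

We first describe why a typical graph satisfies a small CNF. Some clauses are
satisfied by a small set of pairs. Others are satisfied because an unlikely set
of edges is absent, or because they offer many places for an edge.
\begin{defi}\label{def:cert}
  Let $F$ be a CNF over $E$, let $x$ satisfy~$F$, and let $1\leq\theta\leq n$.
  A \emph{$\theta$-certificate} consists of
  \begin{enumerate}
  \item a nonempty set $A\subseteq V$ with $|A|\leq2n^{1+\eps}/\theta$, called
    the \emph{core};
  \item a graph $W\subseteq E\setminus E(A)$ with $|W|\leq n^{1+\eps}$ and
    maximum degree at most~$\theta$;
  \item a family $\N$ of nonempty subsets of $E\setminus x$, each of size at
    most~$K$, such that $\sum_{N\in\N:\,e\in N}\bar q^{|N|}\leq\bar q^J$ for all
    $e\in E$;
  \item for every clause~$C$, a set $V_C$ of at most $n^{2\alpha}$ vertices.
  \end{enumerate}
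  With $D=W\cup E(A)$, every clause $C$ must be of one of the following types.
  \begin{enumerate}
  \item[(a)] $T_C$ meets~$D$.
  \item[(b)] $C^-$ contains a set $N\in\N$ whose pairs lie inside~$V_C$.
  \item[(c)] $C^+\setminus D$ contains a set $Z$ of pairs inside $V_C$ such that
    for all $R\subseteq V$ with $|R|\leq k$ we have $|Z\cap E(R)\cap x|\geq J$
    or $|Z\setminus E(R)|\geq z$.
  \end{enumerate}
\end{defi}
Note that the third item forces $|N|\geq J$ for all $N\in\N$. The next lemma
takes care of the clauses $C$ with $|C^+\cap x|\leq h$, which we call
\emph{poor}.
\begin{lem}\label{lem:poor}
  Let $F$ be a CNF over $E$ with $|C^+|\leq w$ and $|C^-|\leq K$ for all
  clauses. Except with probability $2^{-\Delta'}$, the graph $x=G(n,q)$ violates
  $F$ or has the following property. There are a set $W'$ of at most
  $n^{1+2\alpha}$ pairs and a family $\N'$ of nonempty subsets of $E\setminus x$
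  of size at most~$K$, with $\sum_{N\in\N'}\bar q^{|N|}\leq n^{1+3\alpha}$, such
  that for every poor clause~$C$, the set $T_C$ meets $W'$ or $C^-$ contains a
  member of~$\N'$.
\end{lem}
\begin{proof}
  Put $b=h+K$, $\rho=\log^{-3}n$ and $p=\rho q/(1-q)$. Let $Q\subseteq E$
  contain every edge of $x$ with probability~$\rho$ and every other pair with
  probability~$p$, independently. Given $Q$ and $x\setminus Q$, the pairs in $Q$
  are edges independently with probability~$1/2$. Call $C$ \emph{exposed} if
  $T_C\subseteq Q$ and at most $b$ variables of $C$ are in~$Q$. This depends
  only on $Q$ and $x\setminus Q$.

  As long as there is an exposed clause that is not satisfied by the pairs
  inspected so far, inspect its variables in~$Q$. Each step finds a violated
  clause with conditional probability at least~$2^{-b}$. So the probability that
  $x$ satisfies $F$ and there are $2^{b+1}\Delta'$ steps is at most
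  $2^{-2\Delta'}$. If the process stops earlier, then $O(\Delta')$ pairs meet
  the sets $T_C$ of all exposed clauses. Let $\kappa$ be the largest number of
  exposed clauses whose sets $T_C$ are nonempty and pairwise disjoint. By
  Markov's inequality and $\kappa\leq n^2$, outside an event of probability
  $2^{-\Delta'}$ every satisfying $x$ has $\Ex_Q\,\kappa=O(\Delta')$. Fix such
  an~$x$.

  Write $\lambda(S)=\Pr[S\subseteq Q]$. We select a family $\mathcal C$ of poor
  clauses greedily. With
  \[
    d(S)=\sum_{C\in\mathcal C:\,S\subseteq T_C}\lambda(T_C\setminus S),
  \]
  we add a poor clause $C$ whenever $d(S)<1$ for all nonempty $S\subseteq T_C$.
  In the end $d(S)\leq2$ for all $S\neq\emptyset$, and for every poor clause,
  $T_C$ contains a member of $\mathcal S=\{S\neq\emptyset:d(S)\geq1\}$.

  Call $C\in\mathcal C$ \emph{active} if its variables in $Q$ are exactly those
  of~$T_C$. Active clauses are exposed. Since $pw=o(1)$ and $\rho K=o(1)$, the
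  clause $C$ is active with probability at least $\lambda(T_C)/2$. Given this,
  the expected number of active clauses $C'$ with $T_{C'}\cap T_C\neq\emptyset$,
  including~$C$, is at most $\sum_{\emptyset\neq S\subseteq T_C}d(S)\leq2^{b+1}$.
  Every graph has an independent set of size at least $\sum_v1/(1+\deg v)$
  (the Caro--Wei bound~\cite{alon}). By Jensen's inequality, it follows that
  $\Ex_Q\,\kappa\geq2^{-b-2}\sum_{C\in\mathcal C}\lambda(T_C)$. Therefore
  \[
    \sum_{S\in\mathcal S}\lambda(S)\leq\sum_{S\neq\emptyset}\lambda(S)d(S)
    \leq2^b\sum_{C\in\mathcal C}\lambda(T_C)=O(\Delta').
  \]
  Let $W'$ be the union of all $S\in\mathcal S$ with $S\subseteq x$, and let
  $\N'$ consist of the sets $S\setminus x$ for the other $S\in\mathcal S$. Every
  $S\in\mathcal S$ has at most $h$ edges and at most $K$ other pairs, so
  \[
    \bar q^{|S\setminus x|}\leq\lambda(S)\,\rho^{-h}(\bar q/p)^{|S\setminus x|}
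    \leq\lambda(S)\,\rho^{-h-K}n^{\alpha}.
  \]
  For $S\subseteq x$ we have $1\leq\lambda(S)\rho^{-h}$. Summing over $S$ gives
  both bounds.
  \qed
\end{proof}
Certificates exist with a probability high enough for a union bound over all
the formulas~$F_{g,y}$.
\begin{thm}\label{thm:cert}
  Let $F$ be a CNF over $E$ with at most $n^c$ clauses, and let
  $1\leq\theta\leq n$. The probability that $x=G(n,q)$ satisfies $F$ but has no
  $\theta$-certificate is at most $2^{-2\Delta}$.
\end{thm}
\begin{proof}
  We first shorten the clauses. Fix an order of $E$ and start with
  $W_0=\emptyset$. Suppose that $T_C\cap W_0=\emptyset$ for a clause~$C$. If
  $C^+\setminus W_0$ has at least $w$ elements and the first $w$ are non-edges,
  add these to~$W_0$. Otherwise, if $C^-\setminus W_0$ has at least $K$ elements
  and the first $K$ are edges, add these. Repeat as long as possible. A run of
  $r$ steps is described by one of $(2n^c)^r$ sequences of clauses and signs.
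  The description determines $W_0$ and the values of $x$ on it, and these values
  have probability at most $n^{-(c+2)r}$. So except with probability
  $2^{-3\Delta}$, there are at most $3\Delta$ steps, and
  $|W_0|\leq n^{1+3\alpha}$.

  For every clause with $T_C\cap W_0=\emptyset$, keep only the first $w$
  variables of $C^+\setminus W_0$ and the first $K$ variables of
  $C^-\setminus W_0$, or all of them if there are fewer. Let $F'$ consist of
  these shortened clauses. Since the process has stopped, $x$ satisfies $F'$ if
  it satisfies~$F$. The run determines~$F'$, so there are only
  $2^{O(\Delta\log n)}$ possibilities for it. It thus suffices to show that, for
  each fixed~$F'$, the rest of the construction fails with probability at most
  $2\cdot2^{-\Delta'}$.

  Take $W'$ and $\N'$ from Lemma~\ref{lem:poor}, applied to~$F'$. Let $W''$ be
  the set of all $e$ with $\sum_{N\in\N':\,e\in N}\bar q^{|N|}>\bar q^J$, and
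  let $\N$ consist of the members of $\N'$ disjoint from~$W''$. We have
  $|W''|\leq Kn^{1+3\alpha}\bar q^{-J}$, so $W=W_0\cup W'\cup W''$ has at most
  $m=n^{1+(J+4)\alpha}$ elements. Put $A=\{1\}$ and apply the following rules as
  long as possible, with priority for the first.
  \begin{enumerate}
  \item If a vertex lies in more than $\theta$ pairs of $W\setminus E(A)$, add
    the least such vertex to~$A$.
  \item If for a clause $C$ of $F'$ and a set $R$ of at most $k$ vertices, the
    set $C^+\setminus(W\cup E(A\cup R))$ has fewer than $z$ elements but contains
    $h-J$ edges of~$x$, add $h-J$ such edges to~$W$.
  \end{enumerate}
  There are at most $n^{2m}$ possibilities for the initial set~$W$, and at most
  $n^{c+k+1}z^{h-J}$ for each use of the second rule. These data determine the
  run, and all the added pairs are distinct edges. As
  $(zq)^{h-J}\leq n^{-c-k-4}$, the probability that the second rule is used $m$
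  times is at most $n^{2m}n^{-3m}\leq2^{-\Delta'}$. Otherwise we end with
  $|W|\leq(1+h)m\leq n^{1+\eps}$ and $|A|\leq1+|W|/\theta$.

  Replace $W$ by $W\setminus E(A)$. Let $V_C$ be the set of vertices occurring
  in the shortened version of~$C$, or $\emptyset$ if there is none. Then
  $|V_C|\leq2(w+K)\leq n^{2\alpha}$. Consider a clause that is not of type~(a).
  It has a shortened version~$C$. If $C$ is poor, we get type~(b) from
  Lemma~\ref{lem:poor}. If not, then $Z=C^+\setminus D$ contains more than $h$
  edges, and we get type~(c) because the second rule does not apply.
  \qed
\end{proof}

\section{Grafting}\label{sec:graft}

A \emph{certified graph} consists of a graph, a CNF over $E$ with at most $n^c$
clauses that it satisfies, and a certificate. We now consider two certified
graphs on~$V$. We call them the two \emph{sides} and distinguish their
components by an index $i\in\{1,2\}$.
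\begin{defi}\label{def:comp}
  A pair $e\in D_{3-i}\setminus D_i$ is \emph{foreign} to side $i$ if
  $e\in W_{3-i}$ or if $x_1$ and $x_2$ differ on~$e$. A pair is \emph{free} if it
  is not in $D_1\cup D_2$. The sides are \emph{compatible} if
  \begin{enumerate}
  \item $x_1$ and $x_2$ agree on $D_1\cap D_2$, and
  \item for $i=1,2$ and every clause $C$ of~$F_i$, the set $V_C$ contains at most
    $k$ vertices of $A_{3-i}$ and at most $J-3$ pairs foreign to side~$i$.
  \end{enumerate}
\end{defi}
Compatible sides can be grafted onto each other, with one pair to spare.
\begin{thm}\label{thm:graft}
  If the sides are compatible, then there is a graph $H$ such that for every
  free pair~$e$, both $H$ and $H\triangle\{e\}$ satisfy $F_1$ and~$F_2$.
\end{thm}
\begin{proof}
  Let $H$ agree with $x_i$ on~$D_i$, for $i=1,2$. Then $H$ agrees with $x_i$ on
  every pair that is neither free nor foreign to side~$i$. It remains to define
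  $H$ on the free pairs.

  Let $\N^*$ consist of all sets of free pairs that arise from a member of
  $\N_1\cup\N_2$ by omitting at most $J-2$ elements. These sets are nonempty, and
  for every pair~$e$,
  \begin{equation}\label{eq:cold}
    \sum_{N\in\N^*:\,e\in N}\bar q^{|N|}\leq2^{K+1}\bar q^2.
  \end{equation}
  Let $B$ contain every free pair independently with probability~$\bar q$. Choose
  a maximal family of pairwise disjoint members of $\N^*$ contained in~$B$, and
  remove their pairs from~$B$. The remaining pairs are the free edges of~$H$. By
  maximality, they contain no member of~$\N^*$.

  Let $C$ be a clause of $F_i$ and let $e$ be free. If $C$ has type~(a), it is
  satisfied regardless of the free pairs.

  Suppose that $C$ has type~(b), with the set~$N$. If some pair of $N$ is neither
  free nor foreign, it is absent from~$H$. Otherwise the free pairs of $N$ other
  than $e$ form a member of~$\N^*$, so one of them is absent from~$H$. In both
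  cases $C$ is satisfied regardless of~$e$.

  Suppose that $C$ has type~(c), with the set~$Z$, and put $R=V_C\cap A_{3-i}$.
  If $Z\cap E(R)$ contains $J$ edges of~$x_i$, then one of them is not foreign.
  It is not free either, so it satisfies $C$ regardless of~$e$. Otherwise
  $Z\setminus E(R)$ has at least $z$ pairs, each of them free or foreign. Fix a
  set $Z'$ of $z/2$ free ones. By Chernoff's bound, $|B\cap Z'|\geq n^\beta/4$
  except with probability $n^{-\omega(1)}$. By~\eqref{eq:cold}, the sum of
  $\bar q^{|N|}$ over all $N\in\N^*$ meeting $Z'$ is $O(z\bar q^2)=o(1)$. So the
  probability that $B$ contains $\lceil\log n\rceil$ disjoint such sets is at
  most $1/\lceil\log n\rceil!=n^{-\omega(1)}$. Outside these two events, at least
  $n^\beta/4-K\lceil\log n\rceil\geq2$ pairs of $Z'$ are edges of~$H$. A union
  bound over the clauses completes the proof.
  \qed
\end{proof}

\section{Coupled Graphs}\label{sec:couple}

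Two independent certified graphs are unlikely to be compatible, because they
differ on many pairs at the cores. We therefore generate them so that they
almost agree there, and then show that they still behave independently in the
respects that matter.

From now on, let $\psi$ be a symmetry breaker with at most $n^c$ clauses for an
$n$-graphic group, and assume that there are at most $2^\Delta$ choices
of~$(g,y)$. Put
\[
  \theta_1=n^{0.975},\qquad\theta_2=n^{0.995},\qquad a=n^{1/30},\qquad u=n^{1/4}.
\]
By Thm.~\ref{thm:cert} and a union bound, with probability $1-o(1)$ the graph
$G(n,q)$ has a $\theta_i$-certificate for some~$F_{g,y}$. Fix a rule for
selecting the formula and the certificate, and condition on the most likely
size $a_i$ of the core. We have $a_i\leq2n^{1+\eps}/\theta_i\leq a$, so the
conditioning event has probability at least~$1/n$. The different thresholds
$\theta_1,\theta_2$ will ensure that $\theta_1a_2$ is much smaller than~$n$.

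Fix a partition of $V$ into sets $A_1,A_2,U,L$ with $|A_i|=a_i$ and $|U|=u$. We
obtain side $i$ by renaming the vertices of the certified graph by a uniformly
random permutation that maps its core onto~$A_i$. Then for every graph~$x$,\begin{equation}\label{eq:dom}
  \Pr[x_i=x]\leq n^{a+1}\Pr[G(n,q)=x].
\end{equation}
The set $\Pi_i=A_{3-i}\cup U$ is the \emph{pool} of side~$i$. The \emph{row} of
$v\in\Pi_i$ is the restriction of $x_i$ to the pairs joining $v$ to $L\cup A_i$.

Regard the restriction of $x_i$ to $A_i\times L$ as a list of columns indexed
by~$L$. By~\eqref{eq:dom}, its relative entropy with respect to $G(n,q)$ is at
most $(a+1)\ln n$. Marton's inequality~\cite{marton} says that a distribution of
relative entropy $s$ with respect to a product distribution with $\ell$ factors
can be coupled with it so that on average at most $\sqrt{\ell s/2}$ coordinates
differ. We thus obtain a matrix~$Y_i$, distributed exactly like $G(n,q)$ on
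$A_i\times L$, which differs from $x_i$ in a set $M_i\subseteq L$ of columns
with $\Ex|M_i|\leq n^{0.53}$. By averaging, we make the coupling invariant under
permutations of~$L$. We generate $Y_i$ using only fresh randomness and the
restriction of $x_i$ to $A_i\times L$.

The \emph{sample} of side $i$ is its certified graph together with~$Y_i$. Its
distribution is invariant under permutations of $L$ and of~$\Pi_i$. A
\emph{slice} is an assignment to the pairs in $(A_1\cup A_2)\times L$ and
$A_1\times A_2$. The slice of the sample consists of $Y_i$ and the rows of the
vertices in~$A_{3-i}$. Let $\nu_i$ be its distribution, and let $\mu$ be the
distribution of a slice of $G(n,q)$.
\begin{lem}\label{lem:tv}
  The total variation distance between $\nu_i$ and $\mu$ is $o(1)$.
\end{lem}
\begin{proof}
  Given the restriction of $x_i$ to $A_i\times L$, the rows of $\Pi_i$ have
  average relative entropy at most $(a+1)\ln n$ with respect to $G(n,q)$,
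  by~\eqref{eq:dom}. By convexity, the same holds given~$Y_i$. The pool contains
  $\lfloor u/a\rfloor$ disjoint sets of size~$a_{3-i}$. By symmetry, and because
  relative entropy with respect to a product is superadditive, the rows of
  $A_{3-i}$ account for only $O(a^2\ln n/u)=o(1)$. As $Y_i$ has the right
  distribution, the claim follows from Pinsker's inequality.
  \qed
\end{proof}
We now join the two sides. Draw a slice $Y$ from~$\mu$. Independently for
$i=1,2$, abort with probability $1-r_i(Y)$, where
$r_i(Y)=\min\{1,\nu_i(Y)/\mu(Y)\}$. If we have not aborted, draw the two samples
independently, each conditioned on having the slice~$Y$. We say that an event is
\emph{likely} if with probability $1-o(1)$ we do not abort and the event occurs.
Since $\mu(Y)r_i(Y)\leq\nu_i(Y)$, Lemma~\ref{lem:tv} shows that every event of
probability $1-o(1)$ for a single sample is likely.
\begin{defi}
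  Let $1\leq t\leq2k$. A \emph{weighting} of side $i$ of \emph{mass} $m_i$ is a
  rule that assigns, for every sample, a weight $\phi_i(\tau)\geq0$ to each
  $t$-tuple $\tau$ of distinct vertices of~$L$, with
  $\sum_\tau\phi_i(\tau)\leq m_i$. It must commute with permutations of $L$ and
  be unaffected by permutations of~$\Pi_i$.
\end{defi}
So a weighting may depend on the pool, but not on which of its vertices form the
other core. For a weighting of mass~$1$, put
\[
  f_i(Y,\tau)=r_i(Y)\,\Ex[\phi_i(\tau)\mid\text{the sample has slice $Y$}],
\]
with $f_i(Y,\tau)=0$ if $\nu_i(Y)=0$. For $R\subseteq A_{3-i}$, let $Y[i,R]$ be
the restriction of $Y$ to $A_i\times L$ and $R\times(L\cup A_i)$. Put
$\Lambda=n^{1/20}$.
\begin{lem}\label{lem:test}
  Let $\gamma\geq n^{-t}$ and let $\chi(Y,\tau)\in[0,1]$. Suppose that
  \[
    \Ex_\mu\bigl[\chi(Y,\tau)\bigm|Y[i,R]\bigr]\leq\gamma\Lambda^{|R|}
  \]
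  for all~$\tau$, all $R\subseteq A_{3-i}$ with $|R|\leq10t$, and all values of
  $Y[i,R]$. Then $\Ex_\mu\sum_\tau f_i(Y,\tau)\chi(Y,\tau)\leq7\gamma$.
\end{lem}
\begin{proof}
  The left-hand side is at most $\Ex\sum_\tau\phi_i(\tau)\chi(Y,\tau)$, where $Y$
  is now the slice of the sample of side~$i$. Permuting the pool changes neither
  $\phi_i$ nor the distribution of the sample. We may therefore replace
  $\chi(Y,\tau)$ by its average $\bar\chi(\tau)$ over all ways of substituting,
  for the rows of~$A_{3-i}$, the rows of a sequence of distinct pool vertices. It
  suffices to show that $\max_\tau\bar\chi(\tau)\leq6\gamma$ except with
  probability~$n^{-t}$.

  Fix $Y_i$ and~$\tau$, and suppose first that the rows of the pool are those of
  $G(n,q)$. Let $\ell=\lceil a\log^2n\rceil$. Then $\bar\chi(\tau)^\ell$ is the
  average, over $\ell$ independent random sequences, of a product of $\ell$
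  values of~$\chi$. Given the earlier sequences and their rows, the next sequence
  reuses $r$ or more vertices with probability at most
  $(\ell a^2/u)^r\leq n^{-r/8}$, and its other rows are fresh. So the conditional
  expectation of its factor is at most
  \[
    \sum_{r=0}^{10t}n^{-r/8}\gamma\Lambda^r+n^{-10t/8}\leq3\gamma.
  \]
  Hence $\Ex\,\bar\chi(\tau)^\ell\leq(3\gamma)^\ell$ and
  $\Pr[\bar\chi(\tau)>6\gamma]\leq2^{-\ell}$. This holds for every value
  of~$Y_i$. By~\eqref{eq:dom} and the way $Y_i$ is generated, the probability for
  the actual sample is at most $n^{a+1}2^{-\ell}\leq n^{-2t}$. Now sum
  over~$\tau$.
  \qed
\end{proof}
If the two sides were placed on $L$ independently, the next sum would have
expectation at most about $m_1m_2n^{-t}$. Sharing the slice costs only a small
factor.
\begin{thm}\label{thm:indep}
  For weightings $\phi_1,\phi_2$ of masses $m_1,m_2$, it is likely that
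  \[
    \sum_\tau\phi_1(\tau)\phi_2(\tau)\leq m_1m_2\,n^{-t+\eps}.
  \]
\end{thm}
\begin{proof}
  We may assume $m_1=m_2=1$. We apply Lemma~\ref{lem:test} once to each side.
  Below, $R\subseteq A_2$ and $R'\subseteq A_1$ range over sets of size at
  most~$10t$. Put
  \[
    f_R(Y,\tau)=\Ex_\mu\bigl[f_2(Y,\tau)\bigm|Y[1,R]\bigr].
  \]
  Let $\mathcal T_R$ be the event that for all~$R'$, every possible neighborhood
  in $R\cup R'$ is taken in $Y$ by at least $q^{|R|+|R'|}n/2$ vertices of~$L$. It
  depends only on $Y[1,R]$. Since $q^{20t}\geq n^{-\eps}$, Chernoff's bound shows
  that all the events $\mathcal T_R$ hold with probability $1-o(1)$ under~$\mu$.

  Fix~$R$. If $\mathcal T_R$ holds, let $\chi(Y,\cdot)$ be the uniform
  distribution on the tuples maximizing $f_R(Y,\cdot)$. Otherwise let
  $\chi(Y,\cdot)=0$. This function depends only on $Y[1,R]$ and commutes with
  permutations of~$L$. Condition on $Y[2,R']$. The conditional expectations of
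  $\chi(Y,\tau)$ have sum at most~$1$, and they are invariant under all
  permutations of $L$ that preserve the neighborhoods in $R\cup R'$. If these
  neighborhoods violate~$\mathcal T_R$, the expectations vanish. Otherwise every
  $\tau$ has at least $(q^{|R|+|R'|}n/4)^t$ images under these permutations. As
  $q^{-t}\leq n^\eps\leq\Lambda$, Lemma~\ref{lem:test} applies to side~$2$ with
  $\gamma=4^tn^{-t}q^{-t|R|}$. It gives
  \[
    \Ex_\mu\bigl[\mathbf 1_{\mathcal T_R}\max_\tau f_R(Y,\tau)\bigr]
    =\Ex_\mu\sum_\tau f_2(Y,\tau)\chi(Y,\tau)=O\bigl(n^{-t}q^{-t|R|}\bigr).
  \]
  Call $Y$ \emph{good} if $\max_\tau f_R(Y,\tau)\leq n^{-t+\eps/2}\Lambda^{|R|}$
  for all~$R$. By Markov's inequality, the probability that $Y$ is not good is at
  most
  \[
    o(1)+O(n^{-\eps/2})\sum_{r=0}^{10t}(aq^{-t}/\Lambda)^r=o(1).
  \]
  Now let $\chi(Y,\tau)=f_2(Y,\tau)$ for good $Y$ and $\chi(Y,\tau)=0$ otherwise.
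  The conditional expectation of $\chi(Y,\tau)$ given $Y[1,R]$ is at most
  $f_R(Y,\tau)$, and it is zero if $f_R$ exceeds its bound. So
  Lemma~\ref{lem:test} applies to side~$1$ with $\gamma=n^{-t+\eps/2}$. The two
  samples are independent given~$Y$. Hence the expectation of
  $\sum_\tau\phi_1(\tau)\phi_2(\tau)$, counted as zero if we abort or $Y$ is not
  good, is at most $7n^{-t+\eps/2}$. The claim follows by Markov's inequality.
  \qed
\end{proof}

\section{Construction of Two Solutions in One Orbit}\label{sec:main}

The coupled sides are almost compatible. The remaining obstacles are the pairs
inside $L$ that belong to both $W_1$ and~$W_2$. We call them \emph{conflicts},
and we remove them by exchanging a few vertices of side~$1$ with vertices
of~$U$.
\begin{lem}\label{lem:align}
  There are compatible certified graphs whose formulas have the form $F_{g,y}$
  and whose certificates have the parameters $\theta_1,\theta_2$. Moreover, there
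  are two vertices outside the cores whose exchange in side~$1$ leaves the sides
  compatible.
\end{lem}
\begin{proof}
  We collect finitely many likely events. Let $S_i$ be the set of vertices of $L$
  that have a $W_i$-neighbor in~$\Pi_i$. The first three events concern single
  samples.
  \begin{enumerate}
  \item[(i)] No pair of $W_i$ lies inside~$\Pi_i$, and at most $un^{2\eps}$ pairs
    of $W_i$ meet~$\Pi_i$. In particular $|S_i|\leq n^{0.26}$. Also
    $|M_i|\leq n^{0.55}$.
  \item[(ii)] Every set $V_C$ of side $i$ has fewer than $k$ vertices in~$\Pi_i$.
    Every vertex has fewer than $k$ $W_1$-neighbors in~$A_2$.
  \item[(iii)] For every $R\subseteq A_2$ with $|R|\leq k$, every possible
    neighborhood in $R$ is taken in $x_2$ by at least $q^ku/2$ vertices of~$U$.
  \end{enumerate}
  Relative to the certified graph of side~$i$, each of $\Pi_i$ and $A_{3-i}$ is a
  uniformly random set of vertices outside the core. So (i) and (ii) follow from
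  Markov's inequality. In (i), the expectations are $O(n^{1+\eps}u^2/n^2)$,
  $O(n^\eps u)$ and at most $n^{0.53}$. In (ii), the expected numbers of
  violations are $O(n^c(n^{2\alpha}u/n)^k)$ and $O(n(\theta_1a_2/n)^k)$, where
  $\theta_1a_2/n\leq n^{-0.019}$. For $G(n,q)$, event (iii) fails with
  probability $\exp(-\Omega(q^ku))$, which is small enough to
  apply~\eqref{eq:dom}.

  Call $s\in U$ \emph{blocked} if there are a conflict $\{v,v'\}$, a vertex
  $v''\in L$ and a side $i$ with $\{s,v''\}\in W_i$ and $\{v,v''\}\in W_{3-i}$.
  The following events are likely by Thm.~\ref{thm:indep}. In each case the
  weightings count the structures described, and they are set to zero for samples
  violating~(i).
  \begin{enumerate}
  \item[(iv)] The sets $S_1\cap S_2$, $S_1\cap M_2$ and $S_2\cap M_1$ are empty.
    Here $t=1$ and $m_1m_2\leq n^{0.81}$.
  \item[(v)] There are at most $n^{4\eps}$ conflicts, and none lies
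    inside~$S_2$. Here $t=2$, and $m_1m_2$ is at most $4n^{2+2\eps}$ and
    $2n^{1.52+\eps}$, respectively.
  \item[(vi)] At most $un^{-40\eps}$ vertices are blocked. We count the tuples
    $(v,v',v'')$, weighted on side $i$ by the number of $W_i$-neighbors of $v''$
    in~$\Pi_i$. For $v''\neq v'$ we have $t=3$ and the masses
    $2n^{1+\eps}\cdot un^{2\eps}$ and $2n^{1+\eps}\theta_2$. For $v''=v'$ we have
    $t=2$ and the masses $un^{2\eps}\theta_2$ and $2n^{1+\eps}$. Note that
    $\theta_2/n=n^{-50\eps}$.
  \item[(vii)] For no clause $C$ of side $i$ does any of the structures in the
    following table occur. In each line, the product of the masses is at most
    $n^{t-1}$.
  \end{enumerate}
  \begin{center}\small
  \begin{tabular}{l|c|c|c}
    structure & $t$ & $m_i$ & $m_{3-i}$\\\hline
    $k$ vertices of $M_{3-i}$ in $V_C$ & $k$ & $n^{c+2\alpha k}$ & $n^{0.55k}$\\
    $k$ $W_{3-i}$-neighbors of one vertex in $V_C\cap L$ & $k$ & $n^{c+2\alpha k}$ & $n\theta_2^k$\\
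    $k$ disjoint pairs of $W_{3-i}$ inside $V_C\cap L$ & $2k$ & $n^{c+4\alpha k}$ & $(2n^{1+\eps})^k$\\
    $k$ disjoint conflicts meeting $V_C$ & $2k$ & $n^{c+2\alpha k}\theta_2^k$ & $(2n^{1+\eps})^k$
  \end{tabular}
  \end{center}

  Fix an outcome for which (i)--(vii) hold. By~(v), we can choose from every
  conflict an endpoint outside~$S_2$. Let $X$ be the set of these endpoints. For
  every $v\in X$, choose a vertex $s_v\in U$ that is not blocked and such that
  \[
    \{s_v,r\}\in x_2\iff\{v,r\}\in x_1
    \qquad\text{for all $W_1$-neighbors $r\in A_2$ of $v$.}
  \]
  By (ii), (iii), (v) and (vi), and since $q^k\geq n^{-\eps}$, the $s_v$ can be
  chosen distinct. Rename side~$1$ by exchanging $v$ with $s_v$ for all $v\in X$,
  and by permuting the unused vertices of $U$ in an arbitrary way. We show that
  the sides are now compatible, which proves both claims. The sets $S_i$
  and~$M_i$, the conflicts and the blocked vertices keep their old meaning.

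  Because of the common slice, $x_1$ and $x_2$ agree on $A_1\times A_2$, and on
  $A_{3-i}\times(L\setminus(X\cup M_{3-i}))$ for $i=1,2$. The pairs of $W_2$ that
  meet $A_1$ end in~$S_2$, which is disjoint from $X\cup M_1$. So $x_1$ and $x_2$
  agree on them. The pairs of $W_1$ that meet $A_2$ end in $S_1\setminus X$, which
  is disjoint from~$M_2$, or in some~$s_v$. So $x_1$ and $x_2$ agree on these as
  well.

  For the first condition of Def.~\ref{def:comp}, it remains to show that
  $W_1\cap W_2=\emptyset$. A common pair avoids both cores. It cannot lie inside
  $L\setminus X$, since $X$ meets every conflict. Suppose that it joins
  $v''\in L\setminus X$ to a vertex of $U\cup X$. If this vertex is an unused
  vertex of~$U$, then $v''\in S_1\cap S_2$, contrary to~(iv). If it is $v$ or
  $s_v$ for some $v\in X$, then $s_v$ is blocked. Finally, a pair of $W_2$ inside
  $U\cup X$ lies inside~$X$, by (i) and $X\cap S_2=\emptyset$. On side~$1$, such a
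  pair came from a pair inside~$U$, so it is not in~$W_1$.

  For the second condition, let $C$ be a clause of side~$i$. The renaming fixes
  every vertex outside $U\cup X$, so it does not change $|V_C\cap(U\cup X)|$.
  Before the renaming, a maximal family of disjoint conflicts meeting $V_C$ covers
  fewer than $2k$ vertices, by~(vii). Every vertex of $V_C\cap X$ is one of these
  or a $W_{3-i}$-neighbor of one, so $|V_C\cap X|\leq2k+2k^2$. Together with~(ii),
  this shows that $V_C$ has at most $k$ vertices in $A_{3-i}$ and at most $5k^2$
  in $\Pi_i\cup X$.

  A foreign pair inside $V_C$ that meets $A_{3-i}$ has its other endpoint in
  $\Pi_i\cup X\cup M_{3-i}$. There are at most $6k^3$ of these. The other foreign
  pairs belong to $W_{3-i}$ and lie inside $U\cup L$. By~(vii), at most $2k^2$ of
  them lie inside $L\setminus X$, and at most $5k^3$ join $L\setminus X$ to
  $U\cup X$. At most $25k^4$ lie inside $U\cup X$. The total is at most
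  $38k^4\leq J-3$.
  \qed
\end{proof}
We can now prove the main result.
\begin{thm}\label{thm:main}
  For every positive integer $c$ there is a $\delta>0$ such that the following
  holds for all sufficiently large~$n$. Let $G$ be an $n$-graphic group of order
  at most $2^{n^{1+\delta}}$. Then no CNF with at most $n^c$ clauses and at most
  $n^{1+\delta}$ auxiliary variables is a complete symmetry breaker for~$G$.
\end{thm}
\begin{proof}
  Let $\delta=\alpha/2$ and let $\psi$ be a symmetry breaker within these bounds.
  There are at most $2^\Delta$ choices of $(g,y)$, so Lemma~\ref{lem:align}
  applies. It gives compatible sides with formulas $F_{g_1,y_1}$
  and~$F_{g_2,y_2}$, and two vertices $s,s'$ that may be exchanged in side~$1$.
  Choose a further vertex $v$ outside the cores that is not adjacent to $s$ or
  $s'$ in $W_1\cup W_2$. The pair $e=\{s,v\}$ is free both before and after the
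  exchange. The exchange replaces $g_1(\Omega_e)$ by the different set
  $g_1(\Omega_{\{s',v\}})$. We may therefore assume that
  $g_1(\Omega_e)\neq g_2(\Omega_e)$.

  Take $H$ from Thm.~\ref{thm:graft} and put $H'=H\triangle\{e\}$. Then $\psi$
  accepts $g_1(\hat H)$ and~$g_2(\hat H)$, which lie in the same orbit. Likewise,
  it accepts $g_1(\hat H')$ and~$g_2(\hat H')$. If $\psi$ were complete, we would
  have $g_1(\hat H)=g_2(\hat H)$ and $g_1(\hat H')=g_2(\hat H')$. Taking symmetric
  differences would give $g_1(\Omega_e)=g_2(\Omega_e)$, a contradiction.
  \qed
\end{proof}
The groups of Example~\ref{ex:groups} have order $2^{O(n\log n)}$, so we obtain
the following consequence.
\begin{cor}
  Complete symmetry breakers with $n^{1+o(1)}$ auxiliary variables need
  $n^{\omega(1)}$ clauses for graphs on $n$ vertices, for $n\times n$ matrices
  under row and column permutations, and for $d$-uniform hypergraphs on $n$
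  vertices for every fixed $d\geq2$.
\end{cor}
Several questions remain. Our bound is superpolynomial but not explicit, and we
do not know whether complete breakers without auxiliary variables can have
quasipolynomial size. Tournaments are not covered, because the argument embeds
graphs in a way that respects all vertex permutations. It would also be
interesting to know how many copies of a graph a small breaker must accept. The
proof above produces only two.

\end{document}
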